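\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Tr}{Tr}

\title{Hardness of short generators and short units in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a principal ideal in the ring of integers of a number field. Its generators differ by units, and choosing a short one is a problem about the logarithmic unit lattice.

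We prove that finding a shortest generator is NP-hard under randomized reductions, and that so is finding a shortest vector of the unit lattice in the maximum norm. For non-maximal orders, we approximate any lattice by a unit lattice in deterministic polynomial time. We also show that in orders of degree $n$, shortest generators are NP-hard to approximate within a factor $2^{n^c}$, for every $c$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the computational cost of minimizing over the unit group of a number field.

Let $K$ be a number field and $\calO_K$ its ring of integers. The \emph{length} of $x\in K$ and the \emph{size} of a unit $u\in\calO_K^\times$ are
\[
\|x\|=\Big(\sum_\sigma|\sigma(x)|^2\Big)^{1/2},\qquad
\size(u)=\max_\sigma\max\big\{|\sigma(u)|,|\sigma(u)|^{-1}\big\},
\]
where $\sigma$ runs over the embeddings of $K$ in $\CC$. Taking logarithms of absolute values sends the units of an order $\calO\subseteq\calO_K$ onto a lattice $\Log\calO^\times$, the \emph{unit lattice}. The \emph{shortest generator problem} asks for a generator of least length of a given principal ideal. The \emph{shortest unit problem} asks for a shortest non-zero vector of the unit lattice. For the maximum norm, this means a unit of infinite order and least size. Our conventions are fixed in Section~\ref{ss:conventions}.

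\textbf{Why look for short generators?}
In several cryptographic schemes, the public key is a principal ideal and the secret key is a short generator of it; see \cite{CDPR} and the references there. Recovering the secret consists of two tasks.
\begin{itemize}
\item Find the unit group and some generator of the ideal. This can be done in quantum polynomial time in any number field, by Eisentr\"ager--Hallgren--Kitaev--Song \cite{EHKS} and Biasse--Song \cite{BS}.
\item Shorten this generator by multiplying it by a unit. For prime-power cyclotomic fields of degree $d$, Cramer--Ducas--Peikert--Regev \cite{CDPR} do this efficiently for the usual key distributions, under an assumption on class numbers. For arbitrary principal ideals of these fields, they come within a factor $2^{\widetilde O(\sqrt d)}$ of the optimum.
\end{itemize}
The solution of the second task relies on a good basis of cyclotomic units. This leaves the question of whether the task is tractable in every number field.

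\textbf{Earlier hardness results:}
For general lattices, van Emde Boas \cite{vEB} proved the NP-hardness of the closest vector problem, and of the shortest vector problem in the maximum norm. Ajtai \cite{Ajtai} treated the Euclidean shortest vector problem with randomized reductions. Hardness within every constant factor is due to Khot \cite{Khot}; it holds in every $\ell_p$ norm \cite{HR}, and Wan \cite{Wan} recently obtained it with deterministic reductions.

Hardness results for lattices coming from number fields are much more recent. Martin \cite{Martin} reduces general lattice problems to invertible ideals of monogenic orders. Liu--Feng--Pan \cite{LFP} and Feng--Liu--Luo--Pan \cite{FLLP} treat principal cyclotomic ideals. These works concern the additive group of an ideal, whose shortest vectors need not be generators. We know of no earlier NP-hardness result for generators or for unit lattices. The difficulty is that one cannot pick a unit lattice as one picks an ideal: it is determined by the ring, and it is usually unknown.

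\textbf{Main results:}
We show that both problems are hard for the full ring of integers.

\begin{theorem}\label{th:generator}
The following problem is NP-hard under randomized reductions. Given a number field $K$, a non-zero $\alpha\in\calO_K$ and an integer $\beta$, decide whether the ideal $\alpha\calO_K$ has a generator $\gamma$ with $\|\gamma\|^2\le\beta$.
\end{theorem}

\begin{theorem}\label{th:unit}
The following problem is in NP, and is NP-hard under randomized reductions. Given a totally real number field $K$ and a rational number $\beta$, decide whether $\calO_K$ has a unit $u\neq\pm1$ with $\size(u)\le\beta$.
\end{theorem}

In particular, neither problem has a quantum polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

If non-maximal orders are allowed, the reductions become deterministic and also rule out approximation. The next statement should be compared with the factor $2^{\widetilde O(\sqrt d)}$ available for cyclotomic rings.

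\begin{theorem}\label{th:gap}
Let $c\geq 1$ be a constant. It is NP-hard, under deterministic reductions, to approximate within a factor $2^{n^c}$ the least length of a generator of a principal ideal in a totally real order of degree $n$.
\end{theorem}

Moreover, unit lattices of orders are computationally as general as arbitrary lattices. Write $H=\{x\in\R^n\mid\sum x_i=0\}$ and $H_\Z=H\cap\Z^n$.

\begin{theorem}\label{th:universal}
There is a deterministic algorithm with the following property. Its input is a basis of a subgroup $L$ of finite index in $H_\Z$, with $n\geq2$, and an integer $q\geq1$. In time polynomial in $q$ and in the length of the input, it returns a totally real order $\calO$ of degree $n$ such that
\[
\Log\calO^\times=\lambda\, g(L)
\]
for some $\lambda>0$ and some $g\in\mathrm{GL}(H)$ with $\|gx-x\|_\infty\le\frac1q\|x\|_\infty$ for all $x\in H$. It also returns, in product form, fundamental units corresponding to the given basis of $L$.
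\end{theorem}

\begin{cor}\label{co:norms}
Fix $1\le p\le\infty$ and $\gamma\geq1$. Finding a vector of an integer lattice that is shortest up to a factor $2\gamma$ in the $\ell_p$ norm reduces, in deterministic polynomial time, to the same task with factor $\gamma$ for the unit lattice of a totally real order given with fundamental units.
\end{cor}

For $p=1$, together with \cite{HR} or \cite{Wan}, this shows that it is NP-hard to find a unit $u\neq\pm1$ of an order whose Weil height is within a given constant factor of the minimum.

\begin{rem}
\begin{enumerate}
\item The hardness does not come from ignorance of the units. With probability at least $2/3$, the reductions behind Theorems~\ref{th:generator} and~\ref{th:unit} also produce a system of fundamental units of $\calO_K$.
\item These two reductions do not compute an integral basis. Such a basis can be found by factoring a discriminant \cite{Lenstra}. So under quantum reductions, both problems stay hard when it is added to the input.
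\end{enumerate}
\end{rem}

\textbf{Sketch of the proof:}
We use the fields generated by a root $z$ of
\[
s(Z-b_1)\cdots(Z-b_n)-1,
\]
where $s$ is a large integer. They are close relatives of the fields of Ankeny--Brauer--Chowla \cite{ABC}. The quotients $(z-b_i)/(z-b_j)$ are units, and their logarithms span a slightly perturbed copy of $(\log s)H_\Z$. An instance of a hard problem is stored in the numbers $b_j$, and there are two ways to read it back.

The first is non-Archimedean. In their work on shapes of cubic unit groups, Dang--Gargava--Li \cite[Section 4]{DGL} impose congruences on the coefficients of such a polynomial, so that the units of a suborder are described by linear congruences in the exponents. We use this technique with the single condition $N\mid s$. It gives a suborder whose units are described by $\sum e_jb_j\equiv0\pmod N$ (Proposition~\ref{pr:suborder}). Here $N$ and the residues of $b_1,\dots,b_{n-1}$ are arbitrary, so any lattice can be imitated.

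The ring of integers offers no such congruence, and there we use the Archimedean perturbation. We arrange for exponentially many candidates to be tied at first order. The tie is broken by the values of a polynomial $\prod(Z-b_j)^{e_j}$ at a few points of very large modulus, and these values detect whether $\sum e_jb_j=0$.

For this to work, $\calO_K$ must have no units besides the explicit ones, although we know neither $\calO_K$ nor its discriminant. Proposition~\ref{pr:maximal} shows that this holds for most values of the parameter. Its proof is a version of D\"orge's argument \cite{Dorge} for Hilbert's irreducibility theorem, uniform enough for a parameter with polynomially many digits to suffice.

\subsection{Some remarks on the scope}
\begin{enumerate}
\item Our fields depend on the instance. Nothing is claimed for cyclotomic fields, or for average-case complexity.
\item For rings of integers we only prove the hardness of exact optimization, and for units only in the maximum norm. We do not know whether Theorem~\ref{th:gap} and Corollary~\ref{co:norms} hold for maximal orders.
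\end{enumerate}

\section{Background}

\subsection{Number theoretic and computational conventions}\label{ss:conventions}
The fields we construct are totally real or totally complex. Let $\sigma_1,\dots,\sigma_n$ be embeddings representing the Archimedean places of such a field $K$, and put
\[
\Log x=\big(\log|\sigma_1(x)|,\dots,\log|\sigma_n(x)|\big),\qquad x\in K^\times .
\]
By Dirichlet's theorem, $\Log$ maps the units of any order onto a lattice in $H$, and its kernel consists of the roots of unity in the order. For a unit $u$ we have $\log\size(u)=\|\Log u\|_\infty$, and the Weil height of $u$ is $\frac1{2n}\|\Log u\|_1$. The inverse of an algebraic unit $u$ lies in $\Z[u]$. Hence $\calO^\times=\calO\cap\calO_K^\times$ for every order $\calO$.

A field is encoded by a monic irreducible integer polynomial, its elements by their coordinates in the power basis, and orders and their ideals by $\Z$-bases. An extension of $\Q(\ii)$, where $\ii^2=-1$, can be put in this form in polynomial time \cite{Lenstra}. An element in \emph{product form} is a list of field elements together with integer exponents.

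Our randomized reductions run in polynomial time. They always send positive instances to positive instances, and they send negative instances to negative instances with probability at least $2/3$.

\subsection{A zero-sum form of the partition problem}\label{ss:partition}
Call a list of positive integers $w_1,\dots,w_m$ \emph{balanced} if $\sum\pm w_j=0$ for some choice of signs. Deciding this is NP-complete \cite{Karp}, and we may assume $m\geq5$. Put $C=4(m+1)\max_j w_j$ and
\[
x_0=-\sum_{j=1}^mC^j,\qquad x_j^\pm=C^j\pm w_j\quad(1\le j\le m).
\]
These are $2m+1$ distinct non-zero integers. Denote their set by $X$, and put $A=\max_{x\in X}|x|$.

\begin{lem}\label{le:partition}
If the list is balanced, then $X$ has a subset with $m+1$ elements and sum zero which contains $x_0$. Conversely, the list is balanced if some multiset of elements of $X$ has sum zero and satisfies one of the following conditions.
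\begin{enumerate}
\item It is non-empty and has at most $m+2$ elements.
\item It has at most $2m+2$ elements and contains $x_0$ exactly once.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, take $x_0$ and one of $x_j^\pm$ for each $j$, according to the signs.

For the converse, let $q_0$ and $q_j^\pm$ be the multiplicities of $x_0$ and $x_j^\pm$. Then
\[
\sum_{j=1}^m(q_j^+-q_j^-)w_j+\sum_{j=1}^m(q_j^++q_j^--q_0)\,C^j=0 .
\]
The first sum and each of the numbers $q_j^++q_j^--q_0$ are smaller than $C$ in absolute value. Reducing modulo successive powers of $C$, we see that all of them vanish. So the multiset has $q_0(m+1)$ elements, and $q_0=1$ in both cases. Hence $q_j^+-q_j^-=\pm1$ for every $j$, and these are the required signs.
\end{proof}

\section{Units for a family of number fields}\label{ss:family}

Let $k$ be $\Q$ or $\Q(\ii)$, and let $\mathfrak o$ be its ring of integers. Let $n\geq2$ and $B\geq 1$ be integers, and let $b_1,\dots,b_n\in\mathfrak o$ be distinct, with $|b_j|\le B$. For $e\in\Z^n$ we write
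\[
P_e(Z)=\prod_{j=1}^n(Z-b_j)^{e_j},\qquad \deg e=\sum_{j=1}^n e_j,\qquad e\cdot b=\sum_{j=1}^n e_jb_j .
\]
Put $\one=(1,\dots,1)$, $Q=P_{\one}$ and $\kappa=2n\log(3B)$. We consider the polynomial
\[
F_s(Z)=sQ(Z)-1,
\]
where, unless stated otherwise, $s$ is an integer with
\begin{equation}\label{eq:large}
s>(12B)^{4n^2}.
\end{equation}

We will use the following consequence of Lagrange's interpolation formula twice. Suppose that $y_1,\dots,y_n\in\CC$ have modulus at most $2B$ and mutual distances at least $1/2$. Then every coefficient of a polynomial $G$ of degree less than $n$ has modulus at most
\begin{equation}\label{eq:lagrange}
n\,2^{n-1}(3B)^{n-1}\max_j|G(y_j)|\le(12B)^n\max_j|G(y_j)| .
\end{equation}

\begin{lem}\label{le:roots}
For every complex $s$ with $|s|>4^n$, the polynomial $F_s$ has exactly one root $z_i$ in each disc $|Z-b_i|<1/4$. It depends holomorphically on $s$, and
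\[
|z_i-b_i|\le 2^n/|s|,\qquad \tfrac34\le|z_i-b_j|\le3B\quad(j\neq i).
\]
If $s$ is an integer satisfying \eqref{eq:large}, then $F_s$ is irreducible over $k$.
\end{lem}
\begin{proof}
The $b_j$ have mutual distances at least $1$, so $|sQ|>1$ on the boundary of each disc. Rouch\'e's theorem gives one simple root in each disc, and simple roots vary holomorphically. The bounds for $j\neq i$ are immediate. The bound for $|z_i-b_i|$ follows from them and from $sQ(z_i)=1$.

Irreducibility is a classical argument going back to Schur. If $F_s$ were reducible, Gauss's lemma would give $F_s=G_1G_2$ with $G_1,G_2\in\mathfrak o[Z]$ of degree less than $n$. Since $F_s(b_j)=-1$, both factors have modulus $1$ at every $b_j$. Comparing leading coefficients and using \eqref{eq:lagrange}, we get $s\le(12B)^{2n}$. This contradicts \eqref{eq:large}.
\end{proof}

Let $K_s=k[Z]/\langle F_s\rangle$, let $z$ be the class of $Z$, and let $\sigma_i$ be the $k$-embedding with $\sigma_i(z)=z_i$. If $k=\Q$, each disc is stable under complex conjugation, so $K_s$ is totally real of degree $n$. If $k=\Q(\ii)$, it is totally complex of degree $2n$. In both cases $\sigma_1,\dots,\sigma_n$ represent the Archimedean places.

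\begin{lem}\label{le:logs}
\begin{enumerate}
\item The element $sz$ is an algebraic integer, and $P_e(z)$ is a unit for every $e\in H_\Z$.
\item There is a linear map $W:\R^n\to\R^n$, preserving $H$ and satisfying $\|Wx\|_\infty\le\kappa\|x\|_\infty$, such that
\[
\Log P_e(z)=-(\log s)\,e+We\qquad\text{for all }e\in\Z^n .
\]
\item For every $x\in H$ there is $e\in H_\Z$ with $\|x-\Log P_e(z)\|_\infty\le(1-\frac1n)\log s+\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y_j=1/(z-b_j)$. The equation $sQ(z)=1$ gives
\begin{equation}\label{eq:integral}
\prod_{j}(sz-sb_j)=s^{n-1},\qquad y_j^n=s\prod_{l\neq j}\big(1+(b_j-b_l)y_j\big).
\end{equation}
So $sz$ and $y_j$ are integral. Hence so is every quotient $(z-b_l)/(z-b_j)=1+(b_j-b_l)y_j$, which proves (1).

The same equation gives $\log|z_i-b_i|=-\log s-\sum_{j\neq i}\log|z_i-b_j|$. Thus the formula in (2) holds with
\[
(We)_i=\sum_{j\neq i}(e_j-e_i)\log|z_i-b_j| .
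\]
The bound on $W$ follows from Lemma~\ref{le:roots}, and $W$ preserves $H$ by (1).

Since $\kappa<\log s$, the map $\Phi=-\log s+W$ is an automorphism of $H$. Write $x=\Phi(\xi)$, let $e\in H_\Z$ be closest to $\xi$ in the Euclidean norm, and put $\eta=\xi-e$. By minimality, $\eta_i-\eta_j\le1$ for all $i,j$. As $n\eta_i=\sum_j(\eta_i-\eta_j)$, we get $\|\eta\|_\infty\le1-\frac1n$. Applying $\Phi$ proves (3).
\end{proof}

\begin{prop}\label{pr:order}
Suppose that $k=\Q$ and $b_n=0$, and put $y=1/z$. Then
\[
\Z[y]^\times=\{\pm P_e(z)\mid e\in H_\Z\}.
\]
\end{prop}
\begin{proof}
For $e\in H_\Z$ we have
\begin{equation}\label{eq:product}
P_e(z)=\prod_{j<n}(1-b_jy)^{e_j}.
\end{equation}
Each factor $1-b_jy$ is an algebraic unit lying in $\Z[y]$, so $P_e(z)\in\Z[y]^\times$.

Let $M$ be the $\Z$-span of $s,sz,\dots,sz^{n-1}$. It contains $y=sQ(z)/z$, and therefore $yM\subseteq M$. Hence $\Z[y]\subseteq\Z+M$.

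Now let $w\in\Z[y]^\times$. By Lemma~\ref{le:logs}(3), after dividing $w$ by some $P_e(z)$ we may assume that $|\sigma_i(w)|\le s^{1-1/n}(3B)^{2n}$ for all $i$. Write $w=G(z)$, where $G\in\Z[Z]$ has degree less than $n$ and all its non-constant coefficients are divisible by $s$. By \eqref{eq:lagrange} at the points $z_i$ and by \eqref{eq:large}, the coefficients of $G$ have modulus at most $(12B)^{3n}s^{1-1/n}<s$. So $G$ is constant and $w=\pm1$.
\end{proof}

\subsection{Producing all units of the ring of integers}
Fix $r\in\{1,2\}$ dividing $n$, and take $s=t^r$ with $t$ a positive integer. Define
\[
E=\{e\in\Z^n\mid n\text{ divides }r\deg e\},\qquad \delta(e)=\frac{r\deg e}{n},\qquad u_e=t^{\delta(e)}P_e(z)\quad(e\in E).
\]
The map $e\mapsto u_e$ is a homomorphism with $u_{\one}=1$, and
\begin{equation}\label{eq:power}
u_e^r=P_{re-\delta(e)\one}(z),\qquad re-\delta(e)\one\in H_\Z .
\end{equation}
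So the $u_e$ form a subgroup $U$ of $\calO_{K_s}^\times$. We call $t$ \emph{good} if $\calO_{K_s}^\times$ is generated by $U$ and roots of unity, and \emph{bad} otherwise.

\begin{prop}\label{pr:maximal}
There is an absolute constant $c_0\in\Z_{\geq 1}$ such that, for every integer $T\geq(2B)^{c_0n^5}$, at least two thirds of the integers $t\in(T,2T]$ are good.
\end{prop}
\begin{proof}
We take $c_0$ large enough for all the estimates below. In particular \eqref{eq:large} holds for $t>T$. We first bound the index of $U$. Then we show that an extra unit forces a non-polynomial algebraic function to take an integral value at $t$. Finally we count such values.

\textbf{Bounding the index:}
Let $t\in(T,2T]$. By Lemma~\ref{le:logs}(3), each coset of $U$ contains a unit $w$ with $\|\Log w\|_\infty\le2\log s\le8\log T$. This region of $\R^n$ is covered by at most $(32\log T)^n$ cubes of side $\log2$. The quotient of two units with logarithms in the same cube has all its conjugates of modulus at most $2$. Its characteristic polynomial has degree $d=[K_s:\Q]\le2n$ and integer coefficients of modulus at most $3^d$. So there are at most $d(2\cdot3^d+1)^d\le3^{8n^2}$ such quotients, and
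\[
[\calO_{K_s}^\times:U]\le I:=3^{8n^2}(32\log T)^n .
\]

Suppose that $t$ is bad, and let $w$ be a unit which is not a root of unity times an element of $U$. Then $w^\ell=u_e$ for some $1\le\ell\le I$ and $e\in E$. Since $n\Z^n\subseteq E$, we may multiply $w$ by an element of $U$ and assume that
\begin{equation}\label{eq:admissible}
0\le e_j<n\ell\quad\text{for all }j,\qquad e\notin\ell E+\Z\one .
\end{equation}
The last condition holds because $e\in\ell e'+\Z\one$ with $e'\in E$ would make $w/u_{e'}$ a root of unity. We now fix a pair $(\ell,e)$ satisfying \eqref{eq:admissible}, and count the $t\in(T,2T]$ for which $u_e$ is an $\ell$-th power in $K_s$.

\textbf{An algebraic function:}
Let $t$ vary in the half-plane $\mathcal H=\{\operatorname{Re}t>T/2\}$. The roots $z_i$ of $F_{t^r}$ are holomorphic there, and the functions $t^{\delta(e)}P_e(z_i)$ have no zeros. Choose a holomorphic $\ell$-th root $\omega_i$ of each of them. There are $\ell^n$ possible choices.

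We claim that $\omega_1$ does not belong to $\mathcal K=\CC(t,z_1)$. Note that $z_1$ is transcendental over $\CC$ and that $t^r=1/Q(z_1)$. If $r=1$, then $\mathcal K=\CC(z_1)$. If $r=2$, then $\mathcal K$ is quadratic over $\CC(z_1)$, because $Q$ is squarefree. Suppose that $\omega_1\in\mathcal K$. For $r=2$, the involution $t\mapsto-t$ of $\mathcal K/\CC(z_1)$ multiplies $\omega_1^\ell$ by $\pm1$. So it multiplies $\omega_1$ by a constant, which must be $\pm1$. In both cases $\omega_1=t^a\rho(z_1)$ for an integer $a$ and a rational function $\rho$. By \eqref{eq:power},
\[
\rho^{r\ell}=Q^{a\ell}P_{re-\delta(e)\one}.
\]
Hence $\rho$ is a constant multiple of some $P_{e'}$, and $re-\delta(e)\one=\ell(re'-a\one)$. Summing the coordinates gives $r\deg e'=an$, so $e'\in E$. Moreover $e-\ell e'$ is an integer vector proportional to $\one$. This contradicts \eqref{eq:admissible} and proves the claim.

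Put $\xi_i=t^rz_i$ and
\[
S_j=\sum_{i=1}^n\omega_i\,\xi_i^{\,j}\qquad(0\le j<n).
\]
By \eqref{eq:integral}, the polynomial $\phi(Y)=\prod_i(Y-\xi_i)$ has coefficients in $\CC[t]$. Write $\phi(Y)/(Y-\xi_1)=\sum_j\phi_jY^j$, with $\phi_j\in\mathcal K$. Then $\sum_j\phi_jS_j=\omega_1\phi'(\xi_1)$, and $\phi'(\xi_1)$ is a non-zero element of $\mathcal K$. By the claim, one of the $S_j$ is not a polynomial in $t$. For each choice of $(\omega_i)$, fix such an index $j$ and put $S=S_j$.

Suppose that $u_e=w^\ell$ in $K_s$ for some integer $t\in(T,2T]$. For one of the $\ell^n$ choices we have $\omega_i(t)=\sigma_i(w)$ for all $i$, and then
\[
S(t)=\Tr_{K_s/k}\big(w\,(sz)^j\big)\in\mathfrak o .
\]

We need two properties of $S$. First, \eqref{eq:admissible} gives $|\omega_i|\le|t|^{2n}(3B)^{n^2}$ on $\mathcal H$, and also $|\xi_i|\le2B|t|^2$. Therefore
\begin{equation}\label{eq:growth}
|S(t)|\le n(3B)^{n^2+n}|t|^{4n-2}\le|t|^{4n-1}\qquad(t\in\mathcal H).
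\end{equation}

Second, if $p\in\CC[t]$ has degree less than $4n$, then
\begin{equation}\label{eq:zeros}
S-p\text{ has at most }4n\cdot n!\,\ell^n\text{ zeros in }\mathcal H .
\end{equation}
Indeed, the $z_i$ and $\omega_i$ generate a Galois extension of $\CC(t)$ of degree at most $n!\,\ell^n$. Its automorphisms permute the $z_i$, and permute the $\omega_i$ in the same way up to roots of unity. So every conjugate of $S$ is holomorphic on $\mathcal H$ and satisfies \eqref{eq:growth}. The identities \eqref{eq:integral} and \eqref{eq:power} remain valid for variable $t$, and they show that $S$ is integral over $\CC[t]$. Thus the norm of $S-p$ is a non-zero polynomial of degree at most $4n\cdot n!\,\ell^n$. It vanishes at every zero of $S-p$, which gives \eqref{eq:zeros}.

\textbf{Counting integral values:}
Put $\Delta=T^{1/(20n^2)}$. Let $t_0,\dots,t_{4n}\in(T,2T]$ be distinct integers in an interval of length $\Delta$, with $S(t_a)\in\mathfrak o$ for all $a$. Consider the divided difference
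\[
D=\sum_{a=0}^{4n}\frac{S(t_a)}{\prod_{a'\neq a}(t_a-t_{a'})}
=\frac1{2\pi\ii}\oint_{|t-t_0|=T/3}\frac{S(t)\,dt}{\prod_a(t-t_a)} .
\]
The circle lies in $\mathcal H$, and on it $|t|\le3T$ and $|t-t_a|\geq T/4$. So \eqref{eq:growth} gives
\[
|D|\le\frac T3\,(3T)^{4n-1}\Big(\frac4T\Big)^{4n+1}\le\frac{12^{4n+1}}T .
\]
The number $D\prod_{a<a'}(t_a-t_{a'})$ belongs to $\mathfrak o$, and the product has at most $10n^2$ factors. Its modulus is thus at most $12^{4n+1}T^{-1/2}<1$. Hence $D=0$.

It follows that, within an interval of length $\Delta$, the function $S$ agrees with a single polynomial of degree less than $4n$ at all the integers where its value lies in $\mathfrak o$. By \eqref{eq:zeros} there are at most $4n\cdot n!\,\ell^n$ such integers.

We cover $(T,2T]$ by at most $2T/\Delta$ intervals, and sum over $\ell$, over $e$ and over the choices of $(\omega_i)$. The proportion of bad $t$ is at most
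\[
I\cdot(nI)^n\cdot I^n\cdot\frac{8n\cdot n!\,I^n}{\Delta}\le\frac{(nI)^{4n}}{\Delta}.
\]
Here $\log\big((nI)^{4n}\big)=O(n^3+n^2\log\log T)$ with an absolute constant, while $\log\Delta=(\log T)/(20n^2)$. Since $\log T\geq c_0n^5\log2$, the proportion is at most $1/3$ when $c_0$ is large.
\end{proof}

\section{Units of suborders and a linear congruence equation}

In this section $k=\Q$, $b_n=0$ and $y=1/z$. Let $N$ be a positive divisor of $s$. For $a\in\Z$, define
\[
\mathfrak a_{N,a}=\Z(1-ay)+\Z Ny+\Z y^2+\dots+\Z y^{n-1},\qquad \calO_N=\mathfrak a_{N,0}.
\]

\begin{prop}\label{pr:suborder}
The module $\calO_N$ is an order of $K_s$, and
\[
\calO_N^\times=\big\{\pm P_e(z)\ \big|\ e\in H_\Z,\ e\cdot b\equiv0\pmod N\big\}.
\]
If $b_1$ is prime to $N$, then $N\mathfrak a_{N,a}$ is a principal ideal of $\calO_N$ for every $a$. Its generators are the elements $\pm NP_e(z)$ with $e\in H_\Z$ and $e\cdot b\equiv a\pmod N$.
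\end{prop}
\begin{proof}
By \eqref{eq:integral}, the minimal polynomial of $y$ is $Y^n-s\prod_{j<n}(1-b_jY)$. It is congruent to $Y^n$ modulo $N$. So $y\mapsto Y$ defines a ring homomorphism
\[
\pi:\Z[y]\longrightarrow(\Z/N\Z)[Y]/\langle Y^2\rangle .
\]
The module $\mathfrak a_{N,a}$ is the preimage of $(\Z/N\Z)(1-aY)$. In particular $\calO_N$ is the preimage of the constants, so it is an order.

By \eqref{eq:product}, for $e\in H_\Z$ we have
\[
\pi\big(P_e(z)\big)=\prod_{j<n}(1-b_jY)^{e_j}=1-(e\cdot b)Y .
\]
Together with Proposition~\ref{pr:order}, this gives the description of $\calO_N^\times$. It also shows that $\mathfrak a_{N,a}=P_e(z)\calO_N$ whenever $e\cdot b\equiv a\pmod N$. If $b_1$ is prime to $N$, such an $e$ exists, supported on the coordinates $1$ and $n$. The other generators are obtained by multiplying by units. Finally, $N\mathfrak a_{N,a}\subseteq N\Z[y]\subseteq\calO_N$.
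\end{proof}

\section{Hardness of the minimization problems}

We begin with the statements about orders, which rest on Proposition~\ref{pr:suborder}. The last two subsections treat rings of integers with the help of Proposition~\ref{pr:maximal}. The notation $m,X,A,x_0,x_j^\pm$ refers to an instance of the partition problem, as in Section~\ref{ss:partition}.

\subsection{Short generators in orders}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We may assume that $c$ is an integer. Take $n=2m+1$, let $b_1,\dots,b_{n-1}$ be the numbers $x_j^\pm$, and put
\[
b_n=0,\qquad B=A,\qquad N=1+nAb_1,\qquad s=2^{n^c}(12B)^{8n^2}N .
\]
The order $\calO_N$ and its principal ideal $N\mathfrak a_{N,x_0}$ can be written down in polynomial time. By Proposition~\ref{pr:suborder}, the generators of this ideal are the $\pm NP_e(z)$ with
\begin{equation}\label{eq:coset}
e\in H_\Z,\qquad e\cdot b\equiv x_0\pmod N .
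\end{equation}

Put $\mu(e)=-\min_je_j$. We claim that \eqref{eq:coset} has a solution with $\mu(e)\le1$ if and only if the list is balanced. The vectors $e\in H_\Z$ with $\mu(e)\le1$ are the $f-\one$, where $f$ has non-negative integer coordinates with sum $n$. Since $\one\cdot b=-2x_0$, the congruence reads $f\cdot b+x_0\equiv0\pmod N$. As $|f\cdot b+x_0|\le nA<N$, it is equivalent to $f\cdot b+x_0=0$. The claim now follows from Lemma~\ref{le:partition}, using case (2) in one direction and $f_n=n-m$ in the other.

For $e\in H_\Z$ we have $\|e\|_\infty\le n\mu(e)$. So by Lemma~\ref{le:logs}(2),
\[
\Big|\max_i\log|\sigma_i(P_e(z))|-\mu(e)\log s\Big|\le n\kappa\,\mu(e).
\]
If the list is balanced, some generator has length at most $Nns(3B)^{2n^2}$. Otherwise every generator has $\mu(e)\geq2$, and hence length at least $Ns^2(3B)^{-4n^2}$. The ratio of these two bounds exceeds $2^{n^c}$.
\end{proof}

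\subsection{Arbitrary lattices as unit lattices of orders}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
We first replace $L$ by a lattice defined by a single congruence, following Paz--Schnorr \cite{PS}. Put $d=n-1$, and identify $H_\Z$ with $\Z^d$ by dropping the last coordinate. The norm $\|\cdot\|_\infty$ still refers to $H\subset\R^n$. Compute an upper triangular integer matrix $M$ whose columns are a basis of $L$, together with the change of basis \cite{KB}. Let $J$ be the $d\times d$ matrix with ones just below the diagonal and zeros elsewhere. Let $a$ be the least integer that is at least $3qn^2$ times the largest modulus of an entry of $M^{-1}$. Put
\[
M'=aM+J=a(1+D)M,\qquad D=\tfrac1aJM^{-1}.
\]
Then $\|Dx\|_\infty\le\frac1{3q}\|x\|_\infty$ on $H$. In particular $M'$ is invertible.

Define $v\in\Z^d$ by $v_1=1$ and $v_{j+1}=-a\sum_{i\le j}v_iM_{ij}$. Then $v$ is orthogonal to the first $d-1$ columns of $M'$. These columns, preceded by the first standard basis vector, form a unitriangular matrix. So they are a basis of $\{x\in\Z^d\mid x\cdot v=0\}$. Let $N$ be the absolute value of the scalar product of $v$ with the last column. It is non-zero because $M'$ is invertible, and
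\[
M'\Z^d=\{x\in\Z^d\mid x\cdot v\equiv0\pmod N\}.
\]

For $j<n$, let $b_j$ be the integer in $[jN,(j+1)N)$ that is congruent to $v_j$ modulo $N$. Put
\[
b_n=0,\qquad B=nN,\qquad s=(12B)^{6qn^2}N .
\]
All these numbers have polynomially many digits. Moreover \eqref{eq:large} holds, and $\log s\geq3q\kappa$. By Proposition~\ref{pr:suborder}, the units of $\calO_N$ are the $\pm P_e(z)$ with $e\in M'\Z^d=a(1+D)L$. For $x\in L$ and $e=-a(1+D)x$, Lemma~\ref{le:logs}(2) gives $\Log P_e(z)=\lambda g(x)$, where
\[
\lambda=a\log s,\qquad g=\Big(1-\frac W{\log s}\Big)(1+D).
\]
Each factor of $g$ is within $\frac1{3q}$ of the identity in operator norm. So $g$ is invertible and within $\frac1q$ of the identity. Letting $x$ run over the given basis of $L$, formula \eqref{eq:product} provides the fundamental units in product form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:norms}]
Let a non-zero lattice in $\Z^d$ be given, and put $n=2d$. Let $L_1\subseteq H_\Z$ be its image under $x\mapsto(x,-x)$. This map multiplies $\ell_p$ norms by a constant. Let $L_2=H_\Z\cap L_1^\perp$ and $L=L_1\oplus\Lambda L_2$, for a positive integer $\Lambda$. Vectors of $L$ outside $L_1$ have Euclidean norm at least $\Lambda$, hence $\ell_p$ norm at least $\Lambda/\sqrt n$. Choose $\Lambda$, with polynomially many digits, so that this exceeds $2\gamma$ times the norm of some basis vector of $L_1$.

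Apply Theorem~\ref{th:universal} to $L$ with $q=3n$. Then $\|gx-x\|_p\le\frac13\|x\|_p$, so $g$ changes ratios of $\ell_p$ norms by a factor of at most $2$. A unit that is shortest up to a factor $\gamma$, written in terms of the fundamental units, thus gives a vector of $L$ that is shortest up to a factor $2\gamma$. By the choice of $\Lambda$, this vector lies in $L_1$.
\end{proof}

\subsection{Short units in rings of integers}
In the two remaining proofs, we let $T$ be the least power of two with $T\geq(2B)^{c_0n^5}$, and we draw $t$ uniformly from the integers in $(T,2T]$. We increase $c_0$ if necessary. The number $t$ has $O(n^5\log (2B))$ digits, and it is good with probability at least $2/3$.

\begin{proof}[Proof of Theorem~\ref{th:unit}]
We first check membership in NP. Let $K=\Q(\theta)$ be given by the monic polynomial $f$. If $u$ is an algebraic integer, then $f'(\theta)u=G(\theta)$ with
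\[
G(Y)=\sum_\sigma\sigma(u)\frac{f(Y)}{Y-\sigma(\theta)}\in\Z[Y].
\]
So a unit of size at most $\beta$ has coordinates of polynomial length. From its characteristic polynomial one verifies that it is a unit, and one locates its conjugates by Sturm's theorem.

For the reduction, take
\[
k=\Q,\qquad r=2,\qquad n=2m+4,\qquad h=m+2,\qquad B=R=(2A)^n,
\]
and let $b_1,\dots,b_n$ be the elements of $X\cup\{0,R,-R\}$. The output is the field $K_{t^2}$ and the bound $\beta=t(R^h+\frac12)$. We will show that some $u_e\neq\pm1$ has size at most $\beta$ if and only if the list is balanced. This suffices, since for good $t$ every unit is of the form $\pm u_e$.

\textbf{The candidates:}
For $e\in E$ put $\nu=\delta(e)\one-2e\in H_\Z$. By \eqref{eq:power} and Lemma~\ref{le:logs}(2),
\[
\|\Log u_e\|_\infty\geq\big(\log t-\tfrac12\kappa\big)\|\nu\|_\infty .
\]
In particular $u_e=\pm1$ exactly when $\nu=0$. If $\|\nu\|_\infty\geq2$, then $\size(u_e)\geq t^2(3B)^{-2n}>\beta$.

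The coordinates of $\nu$ all have the same parity. So in the remaining case they equal $-1$ on a set $J$ of $h$ indices and $+1$ on its complement $J'$. Then $e$ is the indicator vector of $J$ modulo $\Z\one$. Writing $P_J=\prod_{j\in J}(Z-b_j)$, we have
\[
u_e=tP_J(z),\qquad u_e^{-1}=tP_{J'}(z),
\]
and every set $J$ of $h$ indices occurs. By Lemma~\ref{le:roots}, $|P_J(z_i)-P_J(b_i)|\le n(6B)^n/t^2<\frac12$, and likewise for $J'$. Since the values at the $b_i$ are integers, $\size(u_e)\le\beta$ if and only if
\begin{equation}\label{eq:bisection}
|P_J(b_i)|\le R^h\quad\text{and}\quad|P_{J'}(b_i)|\le R^h\qquad\text{for all }i .
\end{equation}

\textbf{Breaking the tie:}
Suppose that the list is balanced. Let $J$ index the subset given by Lemma~\ref{le:partition} together with $0$, so that $\sum_{j\in J}b_j=0$. The inequality of arithmetic and geometric means gives $|P_J(\pm R)|\le R^h$, and $P_{J'}(\pm R)=0$. For $b\in X\cup\{0\}$ we have $|P_J(b)|\le(2A)^h$ and $|P_{J'}(b)|\le R^2(2A)^{h-2}$. So \eqref{eq:bisection} holds.

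Conversely, assume \eqref{eq:bisection}. Suppose that $R$ and $-R$ were separated, say with $P_J(R)=0$ and $P_J(-R)\neq0$. Since $R>2hA$, we would get
\[
|P_J(-R)|\geq2R(R-A)^{h-1}>R^h .
\]
So, after exchanging $J$ and $J'$ if necessary, all the roots of $P_J$ lie in $X\cup\{0\}$. Let $S$ be their sum. The moduli of the coefficients of $P_J$ add up to at most $(2A)^h<R$. If $S\neq0$, then for a suitable sign
\[
|P_J(\pm R)|\geq R^h+|S|R^{h-1}-(2A)^hR^{h-2}>R^h .
\]
Hence $S=0$. The non-zero roots of $P_J$ satisfy case (1) of Lemma~\ref{le:partition}, so the list is balanced.
\end{proof}

\subsection{Short generators in rings of integers}
For the Euclidean length, the contributions of the places are added, so the first-order terms in the last estimate cancel. The points $\pm R$ alone would leave an unwanted term $\sum e_jb_j^2$ at second order. Adding the points $\pm\ii R$ removes it, and this is why we work over $\Q(\ii)$.

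\begin{proof}[Proof of Theorem~\ref{th:generator}]
Take
\[
k=\Q(\ii),\qquad r=1,\qquad n=2m+5,\qquad h=m+1\geq6,\qquad B=R=(2A)^n,
\]
so that $s=t$. Below, $\zeta$ runs over the fourth roots of unity. Let $b_1,\dots,b_n$ be the elements of $X$ and the four points $\zeta R$. Put
\[
G(Z)=1+R^{h-6}(R^4-Z^4),\qquad \Theta=4R^{2h}+2R^{2h-2}.
\]
Then $G(\zeta R)=1$, and $\frac12R^{h-2}\le G(b)\le2R^{h-2}$ for $b\in X$. The reduction outputs
\[
K_s,\qquad\alpha=s^nG(z)(z-b_1)^h,\qquad\beta=2s^{2n}\Theta .
\]
Since $h+4<n$ and $sz$ is integral, $\alpha$ is a non-zero algebraic integer.

For $e\in\Z^n$ with $\deg e=h$, the element $\alpha_e=s^nG(z)P_e(z)$ generates $\alpha\calO_{K_s}$. Here $E=H_\Z+\Z\one$. So if $t$ is good, every generator is some $\alpha_e$ times a root of unity. We have
\[
\|\alpha_e\|^2=2s^{2n}\sum_{i=1}^n|G(z_i)P_e(z_i)|^2 .
\]
It therefore suffices to prove that the last sum is at most $\Theta$ for some $e$ if and only if the list is balanced.

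\textbf{The candidates:}
On the disc $|Z|\le2B$ we have $|G|\le(3B)^h$. If $e$ has non-negative coordinates, then also $|GP_e|\le(3B)^{2h}\le(3B)^n$ there. By Cauchy's estimate and Lemma~\ref{le:roots}, each of these polynomials changes by at most $(6B)^n/s$ between $b_i$ and $z_i$. In particular $|G(z_i)|\geq\frac12$ for all $i$.

Suppose that $\min_je_j=e_i=-\mu$ with $\mu\geq1$. Then $\|e\|_\infty\le h+n\mu\le2n\mu$, and Lemma~\ref{le:logs}(2) gives
\[
|P_e(z_i)|\geq\big(s(3B)^{-4n^2}\big)^{\mu}\geq s(3B)^{-4n^2}.
\]
As $s>T$, the $i$-th term of the sum already exceeds $\Theta$.

So we may assume that $P_e$ is a monic polynomial of degree $h$. In that case the sum differs by less than $1$ from
\[
\Sigma(e)=\sum_\zeta|P_e(\zeta R)|^2+\sum_{b\in X}|G(b)P_e(b)|^2 .
\]

\textbf{Breaking the tie:}
We use Parseval's identity: if a polynomial $\Psi$ is congruent to $\sum_{a=0}^3\psi_aZ^a$ modulo $Z^4-1$, then
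\begin{equation}\label{eq:parseval}
\sum_\zeta|\Psi(\zeta)|^2=4\sum_{a=0}^3|\psi_a|^2 .
\end{equation}
There are three cases.

Suppose first that $P_e$ vanishes at all four points $\zeta R$. Since $X$ has more than $h$ elements, some $b\in X$ is not a root of $P_e$. Every linear factor of $P_e$ has modulus at least $1$ at $b$, so $|P_e(b)|\geq R^4-b^4\geq\frac12R^4$. Hence $\Sigma(e)\geq\frac1{16}R^{2h+4}>\Theta+1$.

Suppose next that $P_e$ vanishes at some, but not all, of these points. Let $\Psi=\prod_\zeta(Z-\zeta)^{m_\zeta}\in\Z[\ii][Z]$, where $m_\zeta$ is the multiplicity of $\zeta R$ as a root of $P_e$. The other roots of $P_e$ have modulus at most $A$, so
\[
|P_e(\zeta R)|^2\geq R^{2h}(1-A/R)^{2h}|\Psi(\zeta)|^2\geq\tfrac34R^{2h}|\Psi(\zeta)|^2 .
\]
The remainder of $\Psi$ modulo $Z^4-1$ is non-zero and vanishes at a root of unity. So it has at least two non-zero coefficients, and \eqref{eq:parseval} gives $\sum_\zeta|\Psi(\zeta)|^2\geq8$. Hence $\Sigma(e)\geq6R^{2h}>\Theta+1$.

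Finally, suppose that all the roots of $P_e$ lie in $X$. Write $P_e=\sum_{l=0}^hp_lZ^{h-l}$. The $p_l$ are integers, with $p_0=1$, $p_1=-e\cdot b$ and $\sum_l|p_l|\le M:=(2A)^h$. By \eqref{eq:parseval},
\[
\sum_\zeta|P_e(\zeta R)|^2=4R^{2h}\sum_{a=0}^3\tau_a^2,\qquad
\tau_a=\sum_{l\equiv a\ (\mathrm{mod}\ 4)}p_lR^{-l}.
\]
We have $|\tau_0-1|\le MR^{-4}$, $|\tau_1-p_1R^{-1}|\le MR^{-5}$ and $|\tau_2|,|\tau_3|\le MR^{-2}$. Therefore
\[
\Big|\sum_{a=0}^3\tau_a^2-1-p_1^2R^{-2}\Big|\le8M^2R^{-4}.
\]
Each $b\in X$ contributes at most $4M^2R^{2h-4}$ to $\Sigma(e)$. Since $(R/M)^2\geq4^{m+4}\geq32+4n$, we obtain
\[
\big|\Sigma(e)-4R^{2h}-4(e\cdot b)^2R^{2h-2}\big|\le(32+4n)M^2R^{2h-4}\le R^{2h-2}.
\]
Thus $\Sigma(e)<\Theta-1$ if $e\cdot b=0$, and $\Sigma(e)>\Theta+1$ otherwise.

Altogether, some $\alpha_e$ satisfies $\|\alpha_e\|^2\le\beta$ if and only if a multiset of $m+1$ elements of $X$ has sum zero. By Lemma~\ref{le:partition}, this happens exactly when the list is balanced.
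\end{proof}

\end{document}
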